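# A short elementary proof of the uniform Zsigmondy bound for critical orbits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ren proved that the Zsigmondy set of a rational critical point of $f(x)+c$ has size bounded independently of $c\in\mathbb Q$, whenever the orbit is infinite. The known proofs rest on quantitative theorems of Thue–Siegel–Roth type. We give a short proof that uses no Diophantine approximation, only the triangle inequality and basic properties of the height of a rational number. It treats all degrees $d\ge2$ at once and gives a more precise statement.

## 1. Introduction

Let $f\in\mathbb Q[x]$ have degree $d\ge 2$, and let $u\in\mathbb Q$ satisfy $f'(u)=0$. For $c\in\mathbb Q$ put $f_c=f+c$ and
$$a_n=f_c^n(u)-u\qquad(n\ge0),$$
where $f_c^n$ is the $n$-th iterate. A prime $p$ is a *primitive divisor* of $a_n$ if $\operatorname{ord}_p(a_n)>0$ and $\operatorname{ord}_p(a_j)\le0$ for $1\le j<n$. The *Zsigmondy set* $\mathcal Z(f_c,u)$ is the set of $n\ge1$ for which $a_n$ has no primitive divisor.

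Ren [Re, Theorem 1.2] proved that there is a constant $M_f$ such that $\#\mathcal Z(f_c,u)\le M_f$ for every $c\in\mathbb Q$ for which the set $\{a_n\}$ is infinite.

### Previous results and proofs

For $f=x^d$, Rice [Ri] and Doerksen–Haensch [DH] treated integral $c$. Krieger [K] proved $\#\mathcal Z\le23$ for rational $c$, using Mahler's refinement of Thue's theorem. She also notes in [K, §3] that a lengthy sharpening of that argument leaves at most one element $n\ge7$.

Ren's proof quotes Krieger's theorem for $d=2$. For $d\ge3$ it applies Evertse's quantitative Roth theorem to the roots of a high iterate and controls their multiplicities. It also uses a compactness argument in $c$ and treats four classes of parameters separately.

Gao and Ji [GJ] bound $\#\mathcal Z$ over number fields, for $d\ge3$, in terms of the bad places, the height of the map and the canonical height of $u$. Combined with a lower bound for that canonical height, this gives another route to Ren's theorem for $d\ge3$. Their main input is a theorem of Hsia and Silverman [HS], which again rests on a quantitative Roth theorem.

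Laishram, Rout and Yadav [LRY] obtain bounds without such input, but under hypotheses that keep $a_n$ away from $0$.

### What is new

Write
$$g(x)=f(x+u)-f(u)=b_2x^2+\dots+b_dx^d .$$
Let $S$ consist of the real place of $\mathbb Q$, the primes dividing the denominator of some $b_i$, and the primes dividing the numerator of $b_d$. Put $s=\#S$. None of $g,S,s$ depends on $c$.

**Theorem.** *There is an integer $N$, depending only on $g$, with the following property. For every $c\in\mathbb Q$ such that $\{a_n\}$ is infinite, $\mathcal Z(f_c,u)$ has at most $s$ elements greater than $N$. In particular,*
$$\#\mathcal Z(f_c,u)\le N+s .$$

Taking the maximum over the at most $d-1$ critical points of $f$ gives Ren's theorem in full.

The main novelty is the proof. The difficulty in the problem is that $a_n$ might be extremely small at a place of $S$. Earlier proofs regard this as an exceptionally good rational approximation to an algebraic number, and count such approximations. We use instead that $u$ is critical. After one very close return to $u$, the orbit almost repeats itself forever, so it can never return much closer. Each place of $S$ therefore costs at most one index (Lemma 3).

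The estimate behind Lemma 3 is familiar in complex dynamics, where a very close return of a critical point forces an attracting cycle. See Przytycki [P, Lemma 1] and Gauthier–Vigny [GV, Lemma 3.1]. Krieger [K, Theorem 1.4] used a related fact for $x^2+c$, excluding the parameters with a strongly attracting cycle. Our observation is that these parameters need not be excluded, because the attraction itself bounds all later terms from below.

The other two ingredients are standard. Lemma 1 is the telescoping argument behind canonical heights [CS], and Lemma 2 is rigid divisibility, as in [Ri, DH, K]. We prove all three lemmas, and no cited result is used.

## 2. Proof of the theorem

Put $t=f(u)+c-u$ and
$$F(x)=f_c(x+u)-u=g(x)+t .$$
Then $a_n=F^n(0)$. We assume throughout that this orbit is infinite, so $a_n\ne0$ for $n\ge1$. Write $\mathcal Z=\mathcal Z(f_c,u)$.

### Heights

For $x=A/B$ in lowest terms let $h(x)=\log\max(|A|,|B|)$. Only finitely many rationals have height below a given bound, and
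$$|h(x+y)-h(x)|\le h(y)+\log2 .$$

Let $v$ run over the places of $\mathbb Q$, with $|p|_p=1/p$, and write $\log^+z=\log\max(1,z)$. Then $h(x)=\sum_v\log^+|x|_v$. Since $h(x)=h(1/x)$ for $x\neq 0$, we also have
$$h(x)=\sum_v\lambda_v(x),\qquad\text{where }\lambda_v(x)=\log^+\frac1{|x|_v}. \tag{1}$$

For a fixed $P\in\mathbb Q[x]$ of degree $d$, the difference $h(P(x))-d\,h(x)$ is bounded on $\mathbb Q$. Indeed, $\log^+|P(x)|_v-d\log^+|x|_v$ is bounded for each $v$, and it vanishes identically at every prime where $P$ has integral coefficients and unit leading coefficient.

### Constants

Fix a large constant $C\ge3$, depending only on $g$, and put
$$H=h(t)+C,\qquad R=e^H,\qquad K=R^d .$$
Apply the preceding facts to $P(x)=g(x)$ and $P(x)=g(x)+x$, noting that $a_2=g(t)+t$. For large $C$ we obtain
$$|h(F(x))-d\,h(x)|\le H\quad(x\in\mathbb Q),\qquad\quad h(a_2)\ge2h(t)-C. \tag{2}$$

We also take $C$ so large that, for each $v\in S$, we have $e^C\ge2^{d-1}\sum_i i\,|b_i|_v$, and $|g(x)|_v\ge2|x|_v$ whenever $|x|_v\ge e^C$. Then, for $v\in S$,
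$$|F(x)|_v>R\qquad\text{if }|x|_v>R, \tag{3}$$
$$|F(x)-F(y)|_v\le K|x-y|_v\qquad\text{if }|x|_v,|y|_v\le2R, \tag{4}$$
$$|F(x)-F(0)|_v\le K|x|_v^2\qquad\text{if }|x|_v\le1. \tag{5}$$
Here (3) holds because $|t|_v\le R$. Inequality (4) follows from $|x^i-y^i|_v\le i(2R)^{d-1}|x-y|_v$ and $e^C\le R$. Inequality (5) holds because $x^2$ divides $g$.

### Three lemmas

**Lemma 1 (growth).** *We have $h(a_n)\le d^nH$ for all $n\geq 0$. There is an integer $k$, depending only on $g$, such that $h(a_n)\ge d^{n-k}H$ for all $n\ge k$.*

*Proof.* By (2) and $d\ge2$,
$$h(a_{n+1})+H\le d\,\bigl(h(a_n)+H\bigr),\qquad h(a_{n+1})-H\ge d\,\bigl(h(a_n)-H\bigr).$$
The first inequality gives the upper bound, since $h(a_0)=0$. The second shows that if $h(a_j)\ge\frac32H$, then
$$h(a_n)\ge \tfrac12d^{n-j}H\ge d^{n-j-1}H\qquad(n\ge j).$$

If $h(t)\ge5C$, we can take $j=2$, by (2). Only finitely many values of $t$ remain. For each of them some $j$ works, because an infinite orbit has unbounded height. Let $k-1$ be the largest of these finitely many indices $j$. ∎

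**Lemma 2 (places outside $S$).** *If $n\in\mathcal Z$ and $p\notin S$, then*
$$\lambda_p(a_n)\le\sum_{1\le j\le n/2}\lambda_p(a_j).$$

*Proof.* We may assume $|a_n|_p<1$. Then $|t|_p\le1$, since otherwise induction gives $|a_j|_p=|t|_p^{d^{j-1}}>1$ for all $j\ge1$. So $F$ has coefficients in the ring $\mathbb Z_{(p)}$ of $p$-integral rationals.

Let $m\ge1$ be least with $|a_m|_p<1$. Then $0$ has exact period $m$ under $F$ modulo $p$, so $m\mid n$. Since $n\in\mathcal Z$, we have $m\ne n$, and hence $m\le n/2$.

As $F'(0)=0$, we have $F^m(x)\in a_m+x^2\,\mathbb Z_{(p)}[x]$. Induction on $q$ now gives $|a_{qm}|_p=|a_m|_p$ for all $q\ge1$. Thus $\lambda_p(a_n)=\lambda_p(a_m)$. ∎

The next lemma replaces Diophantine approximation.

**Lemma 3 (places in $S$).** *Let $v\in S$. For all $n\ge1$, with at most one exception,*
$$\lambda_v(a_n)\le\sum_{1\le j\le n/2}\lambda_v(a_j)+(dn+1)H. \tag{6}$$

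*Proof.* Write $|\cdot|=|\cdot|_v$, and note that $\log K=dH$ and $\log16<H$. If $|a_n|>\frac18K^{-n}$ for all $n\ge1$, then (6) always holds. Otherwise, let $m\ge1$ be least such that
$$\rho:=|a_m|\le\tfrac18K^{-m}.$$
We show that (6) holds for every $n\ne m$.

First,
$$\rho\le|a_r|\le R\qquad(1\le r\le m). \tag{7}$$
The lower bound follows from the minimality of $m$. The upper bound holds because $|a_r|>R$ would force $|a_m|>R$, by (3).

For $n\ge1$, let $r\in\{1,\dots,m\}$ be congruent to $n$ modulo $m$. We claim that
$$|a_n-a_r|\le4K^r\rho^2\le\rho/2. \tag{8}$$
The second inequality holds by the choice of $m$. We prove the first by induction on $n$. It is trivial for $n=1$, so let $n\ge2$.

* If $r=1$, the induction hypothesis gives $|a_{n-1}-a_m|\le\rho/2$, so $|a_{n-1}|\le2\rho\le1$. By (5),
$$|a_n-a_1|=|F(a_{n-1})-F(0)|\le4K\rho^2.$$
* If $r>1$, the induction hypothesis and (7) give $|a_{n-1}|,|a_{r-1}|\le2R$. By (4),
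$$|a_n-a_r|\le K\,|a_{n-1}-a_{r-1}|\le4K^r\rho^2.$$

This proves (8). By (7) and (8) we have $|a_n|\ge|a_r|/2$, so
$$\lambda_v(a_n)\le\lambda_v(a_r)+\log2 .$$
If $r<m$, then $|a_r|>\frac18K^{-r}\ge\frac18K^{-n}$. Hence $\lambda_v(a_n)\le dnH+\log16$, and (6) holds. If $r=m$ and $n\ne m$, then $r\le n/2$, and again (6) holds. ∎

### Conclusion

Discard the at most $s$ indices that are exceptional in Lemma 3 for some $v\in S$. Let $n\ge k$ be any other element of $\mathcal Z$. Summing Lemmas 2 and 3 over all places and using (1), we get
$$h(a_n)\le\sum_{1\le j\le n/2}h(a_j)+s(dn+1)H .$$
Apply Lemma 1 to both sides and divide by $H$:
$$d^{\,n-k}\le2d^{\,n/2}+s(dn+1). \tag{9}$$
This inequality does not involve $c$, and it fails for all $n$ greater than some $N\ge k$ depending only on $d$, $k$ and $s$. So every element of $\mathcal Z$ greater than $N$ is one of the discarded indices. The theorem is proved. ∎

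## 3. Two by-products

The proof gives a bound that, apart from finitely many parameters, depends only on the number of bad places. For comparison, the bound in [GJ] contains a term exponential in that number.

**Corollary 1.** *For all but finitely many $c\in\mathbb Q$ with $\{a_n\}$ infinite,*
$$\#\mathcal Z(f_c,u)\le s+2\log_2(s+1)+10 .$$

*Proof.* Since $n+1\le2^{n/2+1}$, we have $dn+1\le d^{\,n/2+2}$. So (9) implies $d^{\,n/2-k-2}\le s+1$, and therefore
$$n\le2k+4+2\log_2(s+1).$$
For all but finitely many $c$ we have $h(t)\ge5C$. For these $c$, the proof of Lemma 1 allows $k=3$. ∎

**Corollary 2.** *The theorem holds over any number field $L$, with prime ideals in place of primes and with $N$ depending only on $g$ and $L$. Here $S$ consists of the archimedean places and the finite places at which some $b_i$ is not integral or $b_d$ is not a unit.*

*Proof.* Let $D=[L:\mathbb Q]$. Use the absolute values of $L$ extending the standard ones on $\mathbb Q$, and give the place $v$ the weight $[L_v:\mathbb Q_v]/D\in[1/D,1]$ in every sum over places. Then $h$ is the absolute Weil height. The height facts of §2 remain true, and the finiteness of the set of elements of $L$ of bounded height is Northcott's theorem.

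Since now $|t|_v\le e^{Dh(t)}$, take $R=e^{DH}$ and $K=R^d$. The proofs are then unchanged, except that $\mathbb Z_{(p)}$ becomes the local ring at a prime ideal, $\log K=DdH$, and $dn+1$ becomes $Ddn+1$ in (6) and (9). ∎

Like Ren's theorem, these results bound the number of elements of $\mathcal Z$. They do not bound the size of the at most $s$ exceptional elements.
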